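\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ft}{\mathbb{F}_2}
\newcommand{\K}{\mathbf{k}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tw}{\mathbin{\tilde{\times}}}
\newcommand{\fc}{\pi_{\mathrm{fc}}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $X=\{uv=f\}$ be a conic bundle over a smooth affine variety. We determine which closed 3-manifolds occur as exact Lagrangians in such varieties, with no assumption on the canonical bundle, on orientability or on the Maslov class. They are the products of a circle with a surface and the connected sums of $S^2$-bundles over the circle. This completes a classification begun by Ganatra and Pomerleano. Over the bases $\C^2$ and $(\C^*)^2$ we find the exact lists and realize each in a single explicit conic bundle, which disproves a finiteness property that they expected. In every dimension, we show that the fundamental group of an aspherical exact Lagrangian in $X$ has $\Z$ as a direct factor.
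\end{abstract}
\title{Exact Lagrangians in affine conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X^o$ be a smooth connected complex affine variety of dimension $n-1\geq 1$, and let $f$ be a regular function on $X^o$ having $0$ as a regular value. The associated \emph{affine conic bundle} is the smooth $n$-dimensional variety
\begin{equation}\label{eq:X}
X=\{(u,v,x)\in\C^2\times X^o \mid uv=f(x)\},
\end{equation}
which we equip with its Stein symplectic structure. Ganatra and Pomerleano \cite[Theorem 1.2]{GP} proved that if $n=3$ and $X^o$ has trivial canonical bundle, then a closed \emph{oriented} exact Lagrangian in $X$ is either the product of $S^1$ with a surface or a connected sum of copies of $S^1\times S^2$. Our first result removes both hypotheses and supplies the converse. Write $S^1\tw S^2$ for the non-orientable $S^2$-bundle over $S^1$.

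\begin{thm}\label{thm:A}
(See Theorem \ref{thm:class} and \S\ref{sec:examples}) A closed connected 3-manifold admits an exact Lagrangian embedding into some 3-dimensional affine conic bundle if and only if it is diffeomorphic to one of the following:
\begin{enumerate}
\item[(i)] a product $S^1\times B$, for $B$ any closed surface, orientable or not;
\item[(ii)] a connected sum $\#_k S^1\times S^2$ with $k\geq 0$ (the empty sum being $S^3$); or
\item[(iii)] a connected sum $\#_k S^1\tw S^2$ with $k\geq 1$.
\end{enumerate}
\end{thm}

These are the manifolds $\partial(D^2\times\Sigma)$ for $\Sigma$ a compact connected surface. Both hypotheses must be dropped to see the whole list. Indeed $c_1(X)$ reduces mod 2 to $w_1(Q)^2$ on a Lagrangian $Q$, so $S^1\times \R P^2$ cannot occur when the canonical bundle is trivial.

Over $(\C^*)^2$, and for connected $f^{-1}(0)$, the oriented possibilities were narrowed down to $T^3$ and (ii) in \cite[Proposition 1.3]{GP}. In \cite[Remark 6.27]{GP} it is predicted that only finitely many values of $k$ occur for each Laurent polynomial $f$. Our second result shows that this is false, and gives conic bundles for which the list of exact Lagrangians is infinite and completely known.

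\begin{thm}\label{thm:B}
(See Theorem \ref{thm:class} and Proposition \ref{prop:explicit}) Every closed exact Lagrangian in a conic bundle over $\C^2$ is of type (ii) or (iii). Over $(\C^*)^2$, the only further possibility is $T^3$. Conversely, let
\begin{equation}\label{eq:f0}
f_0(x,y)=4-y^2-(x^2-y^3+3y)^2 .
\end{equation}
The conic bundle $uv=f_0(x,y)$ over $\C^2$ contains every manifold of type (ii) or (iii) as an exact Lagrangian. The conic bundle $uv=f_0(x_1-3,x_2-3)$ over $(\C^*)^2$ contains all of these, and also $T^3$.
\end{thm}

The method gives information in all dimensions.

\begin{thm}\label{thm:C}
(See \S\ref{subsec:aspherical}) Let $Q$ be a closed aspherical exact Lagrangian in a conic bundle \eqref{eq:X}. Then $\pi_1(Q)$ has $\Z$ as a direct factor. If $X^o=(\C^*)^{n-1}$, then $Q$ is homotopy equivalent to $T^n$. If $X^o=\C^{n-1}$, there is no such $Q$.
\end{thm}

The proof in \cite{GP} constructs a quasi-dilation in symplectic cohomology and transfers it to the loop space of $Q$. We work instead with holomorphic discs whose boundary lies on the loop of Lagrangians swept out by $Q$ under the circle action on the conics. Counting these discs gives a central unit $\alpha$ in the group ring of $\pi_1(Q)$. The discs for which $u$ is real and non-negative at the center form a compact $(n-1)$-manifold $\Sigma$, and their boundaries give a map $\partial(D^2\times\Sigma)\to Q$ of degree $\pm1$ (Theorem \ref{thm:dom}). The restrictions on $Q$ come from this map, together with relations satisfied by $\alpha$. For the examples, we wind one Lagrangian sphere many times around a Lagrangian $S^1\times S^2$, so that it meets a second sphere in many points. An irrational rotation of $S^2$ lets us adjust the actions of these points independently, and so make the surgery exact.

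\begin{rem}
We do not determine the list of exact Lagrangians for every individual $f$. Nor do we know whether, for $n\geq4$, every closed exact Lagrangian in $X$ has the form $\partial(D^2\times\Sigma)$.
\end{rem}

\subsection*{Related work}
The strategy of combining domination by a product with the theory of central units is taken from \cite[\S5]{GP}, and Proposition \ref{prop:base}(2) is modelled on the relation in $SH^0$ used in \cite[Proposition 6.25]{GP}. Li \cite{Li} excluded orientable aspherical exact Lagrangians from the conic bundles over $\C^{n-1}$ given by Brieskorn--Pham polynomials, and indicated a wider class when $n=3$. Keating \cite{Ke} found exact Lagrangian copies of $S^1\times S^2$ in Milnor fibers, and Lazarev \cite{La} built Weinstein domains containing many closed exact Lagrangians of different topology.

The element $\alpha$ is a version of the relative Seidel element \cite{Se1,HL,HLL}, and \S\ref{sec:count} adapts the section counts of \cite{AS,Se2}. The factor $1+\alpha$ in \S\ref{subsec:base} corresponds to the wall-crossing factor of \cite{AAK}. The special role of the value $-1$ of the Seidel element for conic bundles, in particular over affine space, is part of the conjectural picture of Lekili and Segal \cite{LS}.

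\subsection*{Conventions}
Lagrangians are closed, connected and embedded, and $D\subset\C$ is the closed unit disc. For a Lagrangian $Q$ we write $\pi=\pi_1(Q)$ and $V=TQ\oplus\det TQ$. The ring $\K$ is $\Ft$ or $\Z$. We allow $\K=\Z$ in \S\S\ref{sec:count}--\ref{sec:seidel} only if $V$ is Spin, and then fix a Spin structure. This means $w_2(Q)=w_1(Q)^2$, which holds for \emph{every} closed 3-manifold by Wu's formula. The fundamental class $[Q]$ has coefficients in the orientation system $\K^w$. A map of manifolds $e:P\to Q$ is \emph{oriented} if $e^*\K^w$ is identified with the orientation system of $P$. An oriented map of closed $n$-manifolds has a degree in $\K$.

\section{Counting holomorphic sections}\label{sec:count}

\subsection{Symplectic structures}
An exhausting strictly plurisubharmonic function $\phi$ defines a primitive $\theta=d^c\phi$ of a K\"ahler form. The following standard facts allow us to choose $\phi$ freely.

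\begin{lem}\label{lem:moser}
\begin{enumerate}
\item The set of diffeomorphism types of exact Lagrangians in a smooth affine variety does not depend on $\phi$.
\item Let $X_t$ be a smooth family of hypersurfaces in a smooth affine variety, and $Q$ an exact Lagrangian in the smooth locus of $X_0$. For small $t$, $Q$ deforms to exact Lagrangians in $X_t$, smoothly in $t$ and in any further compact set of parameters.
\end{enumerate}
\end{lem}

\begin{proof}
If the forms $d\theta_t$ are symplectic, the flow $\psi_t$ of the vector field $d\theta_t$-dual to $-\dot\theta_t$ makes $\psi_t^*\theta_t-\theta_0$ exact. Trivializing the family near $Q$ and flowing for a short time gives (2).

For (1), let $Q$ be exact Lagrangian for $\phi_1$, and suppose $Q\subset\{\phi_0<c\}$. For large $C$, the function $\phi'=C(\phi_0-c-1)$ is less than $\phi_1$ on $\{\phi_0\leq c\}$ and greater than $\phi_1$ near $\{\phi_0=c+2\}$. A regularized maximum gives a strictly plurisubharmonic $\phi_2$ which equals $\phi_1$ near $Q$ and $\phi'$ outside a compact set. The flow for the linear path from $\phi_2$ to $\phi'$ is compactly supported, and it carries $Q$ to an exact Lagrangian for $\phi_0$.
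\end{proof}

Until \S\ref{sec:examples}, put $A=\C^2\times X^o$ and $\phi=|u|^2+|v|^2+\phi^o(x)$, and fix an exact Lagrangian embedding $\jmath:Q\to X$. We write $\jmath^{h}$ for the graph of $dh$ in a Weinstein neighborhood, where $h$ is a small function on $Q$. Since $Q$ is totally real of dimension $n$, it does not lie in a complex hypersurface of $X$.

\subsection{The definition}

\begin{defn}
Let $r\in\{1,2\}$. A \emph{family} $\cF=(F,\iota)$ over $D^r$ consists of:
\begin{itemize}
\item a holomorphic function $F(b,x)$ defined near $D^r\times X^o$, with fibers $X_b=\{uv=F(b,x)\}\subset A$ and total space $\cX\subset D^r\times A$; and
\item exact Lagrangian embeddings $\iota_b$ of $Q$ into the smooth locus of $X_b$, depending smoothly on $b\in(S^1)^r$.
\end{itemize}
For $r=1$, a \emph{section} is a holomorphic map $s:D\to A$ with $s(z)\in X_z$ for all $z$, such that $s(z)=\iota_z(\gamma_s(z))$ on $S^1$ for some loop $\gamma_s$ in $Q$. We set $\ev(s)=\gamma_s(1)$.
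\end{defn}

\begin{lem}\label{lem:compact}
Given a smoothly convergent sequence of families over $D$ and a section of each, a subsequence of the sections converges smoothly to a section of the limit.
\end{lem}

\begin{proof}
The maximum principle for $\phi\circ s$ confines the sections to a compact set. Exactness gives $\iota^*\theta=dK+H\,d\vartheta$ on $S^1\times Q$ for some functions $K,H$, so their areas are at most $2\pi\max|H|$. Their graphs are holomorphic discs in $\C\times A$ with boundary on the compact totally real submanifold $\bigcup_z\{z\}\times\iota_z(Q)$. (Applying Lemma \ref{lem:moser}(2) to $F+t$, for $t$ real, thickens this to a totally real submanifold of maximal dimension.) Thus Gromov compactness applies. A bubble would be a sphere in $A$ or a disc with boundary on a single $\iota_z(Q)$, and would have zero area.
\end{proof}

Call a section \emph{nonsingular} if its graph avoids the singular locus of $\cX$. In that case $\cX\to D$ is a submersion along the graph. The linearized Cauchy--Riemann operator $D_s$ on the vertical tangent bundle then has index $n+\mu(s)$, where $\mu$ is the Maslov index. Let $\cS(\cF)$ be the space of nonsingular sections with $\mu=0$.

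If $\mu(s)=0$, then $\gamma_s$ preserves orientation, because the parity of $\mu$ is $w_1$ of the boundary condition. Hence $\gamma_s^*\det TQ$ is the boundary condition of a trivial rank one problem, with kernel $\det T_{\ev(s)}Q$. Adding this problem to $D_s$ gives an operator with boundary condition $\gamma_s^*V$ and determinant line
\begin{equation}\label{eq:det}
\det D_s\otimes\det T_{\ev(s)}Q .
\end{equation}
The two Spin structures on $\gamma_s^*V$ determine the two orientations of this line \cite[\S8.1]{FOOO}. So when $\K=\Z$, the map $\ev$ is oriented wherever $\cS(\cF)$ is regular.

We perturb a family in two steps. First replace $F$ by $F+\epsilon$, moving $\iota$ by Lemma \ref{lem:moser}(2). By Sard's theorem $\cX$ becomes smooth for almost every $\epsilon\in\C$. This holds simultaneously for all members of a path $F_t$, because at a point where $d_{z,x}F_t=0$ the map $(t,z,x)\mapsto F_t(z,x)$ has real rank at most one. Second, for small $h\in C^\infty(S^1\times Q)$, replace $\iota_z$ by the graph of $dh_z$ in a smooth family of Weinstein neighborhoods.

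\begin{lem}\label{lem:trans}
If $\cX$ is smooth, the space of pairs $(h,s)$ is cut out transversely, and $(h,s)\mapsto(s(0),\ev(s))\in X_0\times Q$ is a submersion.
\end{lem}

\begin{proof}
The linearized boundary condition on $(\dot h,\xi)$ says that the normal component of $\xi(z)$ is $d\dot h_z$ at $\gamma_s(z)$. Since $z\mapsto(z,\gamma_s(z))$ is an embedding, every $\xi$ satisfies this for a suitable $\dot h$. Without boundary conditions, $\bar\partial$ is surjective on the disc, and a holomorphic $\xi$ can have any values at $0$ and $1$.
\end{proof}

By compactness, a finite-dimensional space of variations suffices near any given $h$. Sard's theorem then gives regularity for generic $h$, also in the presence of parameters and of constraints on $s(0)$ and $\ev(s)$. After perturbation, $\cS(\cF)$ is therefore a closed $n$-manifold. For a regular value $q$ of $\ev$, define
\begin{equation}\label{eq:count}
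\langle\cF\rangle=\sum_{s\in\cS(\cF),\ \ev(s)=q}\pm[\gamma_s]\ \in\ \K[\pi_1(Q,q)],
\end{equation}
where the sign is the local degree of $\ev$.

\begin{lem}\label{lem:inv}
The element $\langle\cF\rangle$ is central in $\K[\pi]$, independent of choices, and invariant under deformation of $\cF$. It can be computed without perturbation if all sections with $\ev(s)=q$ are nonsingular, and those with $\mu=0$ are regular and are regular points of $\ev$.
\end{lem}

\begin{proof}
Under the last hypothesis, Lemma \ref{lem:compact} and the implicit function theorem show that small perturbations do not change \eqref{eq:count}. Given a path between two regular families, perturb it as above, by so little that the counts at its ends are unchanged. The sections through $q$ with $\mu=0$ then form a compact cobordism on which $[\gamma_s]$ is locally constant. Likewise, the fiber product of $\ev$ with a generic path from $q$ to $q'$ shows that the counts at $q$ and $q'$ correspond under that path. Taking $q'=q$ proves centrality.
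\end{proof}

For example, the sections of the constant family $(f,\jmath)$ are the constant discs. These are regular, so $\langle f,\jmath\rangle=\pm1$.

\subsection{The product formula}

\begin{lem}\label{lem:product}
Let $\cF$ be a family over $D^2$, and let $\cF_1,\cF_2,\cF_{12}$ be its restrictions to $D\times\{1\}$, $\{1\}\times D$ and the diagonal. Then $\langle\cF_{12}\rangle=\pm\langle\cF_1\rangle\langle\cF_2\rangle$.
\end{lem}

\begin{proof}
Perturb $\cF$ so that the spaces $\mathcal M_i$ of all sections of $\cF_i$ are nonsingular and regular, with transverse evaluation maps. (In the proof of Lemma \ref{lem:trans}, one can take $\dot h$ to vanish at $z=1$ when $\xi(1)$ is tangent to the Lagrangian, so the two families can be varied independently.) Identify $(D,1)$ with the upper half plane and its point at infinity, and let $\beta_t$ be translation by $t\in\R$. Let $\cF^t$ be the pullback of $\cF$ by $(\beta_t,\beta_{-t}):D\to D^2$. By Lemma \ref{lem:inv}, $\langle\cF^t\rangle=\langle\cF_{12}\rangle$.

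As $t\to\infty$, the discs $(\beta_t,\beta_{-t})$ converge to the nodal disc $D\times\{1\}\cup\{1\}\times D$, and the point $1$ lies in the neck. The bounds of Lemma \ref{lem:compact} are uniform in $t$, since each $\beta_t$ is a diffeomorphism of $S^1$, and bubbles in the fibers are again excluded. Thus sections of $\cF^t$ subconverge to points of $\mathcal M_1\times_Q\mathcal M_2$.

We apply the standard gluing theorem for regular holomorphic discs meeting transversely at a boundary node (\cite[\S2.1]{Se2}, \cite[\S4]{BC}, \cite[\S7.1]{FOOO}), which involves only a neighborhood of the two discs. For large $t$ it says that the sections of $\cF^t$ are regular and form a manifold diffeomorphic to $\mathcal M_1\times_Q\mathcal M_2$, each being uniformly close to the corresponding pair. Maslov indices add, and boundary loops concatenate up to homotopy. The orientations of the lines \eqref{eq:det} multiply, up to a sign depending only on $n$ \cite[\S8.3]{FOOO}.

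We may therefore compute \eqref{eq:count} on the fiber product, at a common regular value $q$ of the two evaluation maps. A pair $(s_1,s_2)$ over $q$ has $\mu(s_i)\geq0$ by regularity, so total Maslov index zero forces $\mu(s_1)=\mu(s_2)=0$. The formula follows.
\end{proof}

\section{The Seidel element of a conic bundle}\label{sec:seidel}

The circle acts on $X$ by $\tau\cdot(u,v,x)=(\tau u,\tau^{-1}v,x)$, preserving $\phi$. Define
\[
\alpha=\langle f,\ z\cdot\jmath\rangle\in\K[\pi].
\]

\begin{lem}\label{lem:unit}
The element $\alpha$ is a central unit. Both $\alpha$ and $\alpha^{-1}$ are supported on orientation-preserving loops which project to contractible loops in $X^o$.
\end{lem}

\begin{proof}
The family $(f,\ b_1b_2^{-1}\cdot\jmath)$ is constant on the diagonal, so Lemma \ref{lem:product} gives $\alpha^{-1}=\pm\langle f,z^{-1}\cdot\jmath\rangle$. The loops counted have $\mu=0$, and the $X^o$ component of a section contracts their projections.
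\end{proof}

\subsection{Interplay with loop rotation}
For a compact manifold $\Sigma$, possibly with boundary, write
\[
P_\Sigma=\partial(D\times\Sigma)=(S^1\times\Sigma)\cup(D\times\partial\Sigma).
\]
If $\Sigma$ is connected, the \emph{circle class} of a map $P_\Sigma\to Q$ is the conjugacy class in $\pi$ of the image of $S^1\times\{pt\}$. It is trivial if $\partial\Sigma\neq\emptyset$.

\begin{thm}\label{thm:dom}
There are finitely many compact connected $(n-1)$-manifolds $\Sigma_i$ and oriented maps $e_i:P_{\Sigma_i}\to Q$ with the following property. For each conjugacy class $C\subset\pi$, the degrees of the $e_i$ with circle class $C$ add up to the sum of the coefficients of $\alpha$ on $C$. In particular, $\sum_i\deg e_i=\pm1$.
\end{thm}

\begin{proof}
Let $\cS^h=\cS(f,\ z\cdot\jmath^{h_z})$. For a section $s=(u,v,x)$ put $\nu(s)=u(0)$, and let $E=Q\cap\{v=0\}$. Choose $q\in Q\setminus E$.

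Suppose that $h=0$ and $\nu(s)=0$. Then $(u/z,zv,x)$ is a holomorphic disc in $X$ with boundary on $Q$. It is constant by exactness, and its second coordinate vanishes at the origin. So $\gamma_s$ is a constant loop in $E$. By Lemma \ref{lem:compact}, there is a convex neighborhood $\mathcal H$ of $0\in C^\infty(S^1\times Q)$, invariant under rotation of $S^1$, with this property:
\begin{itemize}
\item[$(*)$] if $h\in\mathcal H$, $s\in\cS^h$ and $\nu(s)=0$, then $\gamma_s$ lies in a small geodesically convex ball disjoint from a fixed neighborhood of $q$.
\end{itemize}

The function $u:X\to\C$ is a submersion, since at a critical point we would have $u=0$, $f=0$ and $df=0$. By Lemma \ref{lem:trans} we can fix $h\in\mathcal H$ so that $\cS^h$ is regular and $\nu:\cS^h\to\C$ is transverse to $0$ and to $\R$. Then
\[
\Sigma=\{s\in\cS^h\mid\nu(s)\in\R_{\geq0}\}
\]
is a compact $(n-1)$-manifold with boundary $\nu^{-1}(0)$. Define $e(\tau,s)=\gamma_s(\tau)$ on $S^1\times\Sigma$. By $(*)$, contracting $\gamma_s$ along geodesics to $\gamma_s(1)$ extends $e$ over $D\times\partial\Sigma$, away from $q$. Move $q$ slightly so that it is a regular value of both $e$ and $\ev:\cS^h\to Q$.

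To compare these two maps, consider for any loop $\mathbf h:S^1\to\mathcal H$ the space
\[
\mathcal P(\mathbf h)=\{(\tau,s)\mid \tau\in S^1,\ s\in\cS^{\mathbf h(\tau)},\ \tau\nu(s)\in\R_{>0}\}.
\]
It has expected dimension $n$. The map $\ev$ on it is oriented by \eqref{eq:det}, the orientation of $S^1$ and a coorientation of $\R_{>0}$. By $(*)$, the fiber over $q$ is unchanged if $\R_{>0}$ is replaced by $\R_{\geq0}$. It is therefore compact, also along a homotopy of loops $\mathbf h$. Since $\mathcal H$ is convex, Lemma \ref{lem:trans} shows that the sum of $\pm[\gamma_s]$ over this fiber is the same for all $\mathbf h$ for which the fiber is cut out transversely.

For the constant loop $\mathbf h=h$, the point $\tau$ is determined by $s$, and $\mathcal P(\mathbf h)=\cS^h\setminus\nu^{-1}(0)$. With the appropriate coorientation, the sum is $\alpha$.

Now take $\mathbf h(\tau)_z=h_{\tau z}$. The formula $s^\tau(z)=\tau^{-1}\cdot s(\tau z)$ identifies $\cS^h$ with $\cS^{\mathbf h(\tau)}$, and
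\[
\nu(s^\tau)=\tau^{-1}\nu(s),\qquad \gamma_{s^\tau}(z)=\gamma_s(\tau z).
\]
Thus $(\tau,s)\mapsto(\tau,s^\tau)$ identifies $S^1\times(\Sigma\setminus\partial\Sigma)$ with $\mathcal P(\mathbf h)$, and $e$ with $\ev$. This orients $e$ on $S^1\times\Sigma$. The orientation extends to $P_\Sigma$, because the inclusion is bijective on $\pi_0$ and surjective on $\pi_1$. Hence $\alpha$ is the signed sum of the classes of the circles through the points of $e^{-1}(q)$, and we take the $\Sigma_i$ to be the components of $\Sigma$. Finally, the augmentation of a unit is $\pm1$.
\end{proof}

\subsection{Relations coming from the base}\label{subsec:base}
In this subsection $\K=\Ft$. Let $\mathcal W_m$ be the family over $D$ with $F=z^mf(x)$ and $\iota_z(u,v,x)=(z^mu,v,x)$ for $(u,v,x)\in Q$.

\begin{lem}\label{lem:wall}
For $m\geq1$ we have $\langle\mathcal W_m\rangle=(1+\alpha)^m$.
\end{lem}

\begin{proof}
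Lemma \ref{lem:product}, applied with $z^m$ replaced by $b_1b_2^{m-1}$, reduces us to $m=1$. Choose $q$ with $v(q)\neq0$, and replace $\jmath$ by $\jmath^{h_z}$ for a small generic $h$. A section satisfies $uv=zf(x)$, so there are two cases.

If $u(0)=0$, the section is $(zu',v,x)$, where $(u',v,x)$ is an arbitrary section of $(f,\jmath^{h_z})$. When it passes through $q$, the latter is close to the constant $q$, so $v(0)\neq0$. If $v(0)=0$, the section is $(u,zv',x)$, where $(u,v',x)$ is an arbitrary section of $(f,z\cdot\jmath^{h_z})$. When it passes through $q$ we have $u(0)\neq0$, by the argument for $(*)$, which did not use the Maslov index.

The two cases are thus disjoint over $q$. The corresponding maps $D\times X\to\cX$ are isomorphisms over $z\neq0$, and are local isomorphisms where $v\neq0$ and where $u\neq0$ respectively. So the sections over $q$ are nonsingular, with the same linearized operators and loops as their counterparts. By Lemma \ref{lem:inv} the two cases contribute $1$ and $\alpha$.
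\end{proof}

Let $\fc\subset\pi$ be the normal subgroup of elements with finite conjugacy class. Every central element of the group ring is supported in $\fc$.

\begin{prop}\label{prop:base}
\begin{enumerate}
\item If $X^o=\C^{n-1}$, then $1+\alpha$ is nilpotent in $\Ft[\pi]$.
\item If $X^o=(\C^*)^{n-1}$, then either $1+\alpha$ is nilpotent in $\Ft[\pi]$, or $\fc\to\pi_1(X^o)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\phi^o$ invariant under the compact torus. For (1), let $m>\deg f$ and consider
\[
F=b_2^mf(b_1x/b_2),\qquad\iota_b(u,v,x)=(b_2^mu,\ v,\ b_2x/b_1).
\]
Here $\cF_{12}=\mathcal W_m$. If $(u,v,x)$ is a section of $\cF_1$, then $(u,v,zx)$ is a disc in $X$ with boundary on $Q$. It is constant, so it lies over $0\in\C^{n-1}$. Choosing $q$ outside that fiber gives $\langle\cF_1\rangle=0$. By Lemmas \ref{lem:product} and \ref{lem:wall}, $(1+\alpha)^m=0$.

For (2), let $\lambda\in\Z^{n-1}=\pi_1(X^o)$ and consider
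\[
F=(b_1b_2)^mf\big((b_1/b_2)^\lambda x\big),\qquad
\iota_b(u,v,x)=\big((b_1b_2)^mu,\ v,\ (b_2/b_1)^\lambda x\big),
\]
with $m$ so large that $F$ is polynomial in $b$. Again $\langle\cF_1\rangle\langle\cF_2\rangle=(1+\alpha)^m$. If this is non-zero, the support of $\langle\cF_1\rangle$ contains an element $[\gamma_s]\in\fc$. The loop $z^{-\lambda}x(\gamma_s(z))$ is contracted in $X^o$ by the section $s$, so $[\gamma_s]$ maps to $\lambda$.
\end{proof}

\section{Topological consequences}

For a manifold $Y$, let $c:Y\to B\pi_1(Y)$ denote the classifying map.

\begin{lem}\label{lem:trivial}
If $e:P_\Sigma\to Y$ is an oriented map of closed connected $n$-manifolds with trivial circle class, then $(\deg e)\,c_*[Y]=0$. Consequently, if $\alpha=\pm1$, then $c_*[Q]=0$ in $H_n(\pi;\K^w)$.
\end{lem}

\begin{proof}
The map $e$ factors on fundamental groups through $\pi_1(\Sigma)$. So $c\circ e$ factors up to homotopy through $\Sigma$, which has dimension $n-1$. For the last statement, apply Theorem \ref{thm:dom} with $C=\{1\}$.
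\end{proof}

\subsection{Aspherical manifolds}\label{subsec:aspherical}

\begin{lem}\label{lem:g}
Let $Q$ be aspherical. Over $\Ft$, $\alpha$ is a central element $g\in\pi$ of infinite order. Whether or not $V$ is Spin, there is a closed manifold $\Sigma$ and a map $e:S^1\times\Sigma\to Q$, oriented over $\Z$ and of degree $\pm1$, which has circle class $g$ on every component.
\end{lem}

\begin{proof}
The group $\pi$ is torsion-free, so $\fc$ is abelian \cite[Lemma 4.1.6]{Pa} and can be ordered. Comparing highest and lowest terms in $\alpha\alpha^{-1}=1$ shows that $\alpha=\pm g$ for some $g\in\pi$, necessarily central. Lemma \ref{lem:trivial} gives $g\neq1$. If $V$ is Spin, this applies over $\Z$, and we take the components in Theorem \ref{thm:dom} with circle class $g$. They have no boundary since $g\neq1$.

In general, let $\tilde\pi$ be the fundamental group of the oriented frame bundle of $V$. Since $\pi_2(Q)=0$, it is a central extension of $\pi$ by $\pi_1SO(n+1)=\{1,\zeta\}$. A lift of $[\gamma_s]$ to $\tilde\pi$ amounts to a Spin structure on $\gamma_s^*V$, and changing the lift reverses the orientation of \eqref{eq:det}. So \eqref{eq:count} defines an element of the twisted group ring $\Z[\tilde\pi]/(\zeta+1)$. Lemmas \ref{lem:inv}, \ref{lem:product} and \ref{lem:unit} hold in this ring with the same proofs, the base point now being a frame. The leading term argument shows that $\alpha$ is a central element $\tilde g\in\tilde\pi$ lifting $g$. As $\tilde g$ is not conjugate to $\zeta\tilde g$, it singles out a Spin structure on $\gamma^*V$ for each free loop $\gamma$ in the class $g$, continuously in $\gamma$. Use these in the proof of Theorem \ref{thm:dom}, restricted to sections whose loops lie in that class.
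\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $g$ and $e$ from Lemma \ref{lem:g}, and let $e_1=e|_{\{1\}\times\Sigma}$. Since $g$ is central and $Q$ is aspherical, there is a map $\rho:S^1\times Q\to Q$ which is the identity on $\{1\}\times Q$ and sends the circle to $g$. For the same reason, $e$ is homotopic to $\rho\circ(\mathrm{id}\times e_1)$ relative to $\{1\}\times\Sigma$.

Let $\psi\in H^1(Q;\Z)$ be Poincar\'e dual to $e_{1*}[\Sigma]\in H_{n-1}(Q;\Z^w)$. Let $\Omega\in H^n(Q;\Z^w)$ and $\varepsilon\in H^1(S^1;\Z)$ be generators. Since $g$ preserves orientation, we can write
\[
\rho^*\Omega=1\times\Omega+\varepsilon\times\Omega',\qquad
\rho^*\psi=1\times\psi+\psi(g)\,\varepsilon\times1 .
\]
Pulling back the relation $\psi\cup\Omega=0$ gives $\psi(g)\Omega=\psi\cup\Omega'$. Hence
\[
\psi(g)=\pm\langle\Omega',e_{1*}[\Sigma]\rangle=\pm\deg e=\pm1,
\]
and $\pi=\langle g\rangle\times\ker\psi$. (Compare \cite{Go} for splittings of this kind.)

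As $g$ has infinite order, $1+g$ is not nilpotent, so Proposition \ref{prop:base} excludes $X^o=\C^{n-1}$. If $X^o=(\C^*)^{n-1}$, it shows that the torsion-free abelian group $\fc$ surjects onto $\Z^{n-1}$. The kernel contains $g$ by Lemma \ref{lem:unit}, so $\fc$ contains $\Z^n$. The corresponding cover of $Q$ has non-zero $H_n$, and so is compact. Thus $\fc\cong\Z^n$ has finite index in $\pi$. Conjugation by an element of $\pi$ acts on $\fc\otimes\mathbb Q$ with finite order. It fixes $g$ and acts trivially on the quotient $\mathbb Q^{n-1}$, so it is the identity. Therefore $\fc$ is central of finite index. All conjugacy classes are then finite, and $\pi=\fc\cong\Z^n$.
\end{proof}

\subsection{Some 3-manifold topology}
We use the following classical results, in the form they take given the Poincar\'e conjecture \cite{MT}. Let $Y$ be a closed connected 3-manifold.
\begin{itemize}
\item[(T1)] If $\pi_1(Y)$ is free, then $Y$ is of type (ii) or (iii) in Theorem \ref{thm:A}. If $Y$ is orientable and $\pi_1(Y)$ is not a non-trivial free product, then $\pi_1(Y)$ is finite, or is $\Z$, or $Y$ is aspherical \cite[Chapters 3--7]{He}.
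\item[(T2)] If $\pi_1(Y)$ is virtually $\Z$, then $Y$ is $S^1\times S^2$, $S^1\tw S^2$, $S^1\times\R P^2$ or $\R P^3\#\R P^3$ \cite{To}.
\item[(T3)] If $Y$ is aspherical and $\pi_1(Y)\cong\Z\times G$, then $Y\cong S^1\times B$ for a surface $B$. Indeed, $Y$ fibers over $S^1$ with fiber group $G$ by Stallings' theorem \cite[Chapter 11]{He}. The monodromy is trivial in $\operatorname{Out}(G)$, hence isotopic to the identity.
\end{itemize}

The next two lemmas are also known, and we include their short proofs. For the first, compare \cite{DKR}. The second is a variant of \cite[Lemma 5.11]{GP}.

\begin{lem}\label{lem:free}
If $c_*[Y]=0$ in $H_3(\pi_1(Y);\Z^w)$, then $\pi_1(Y)$ is free.
\end{lem}

\begin{proof}
Put $\Gamma=\pi_1(Y)$. For any local coefficients, $c_*$ is bijective on $H_1$ and $c^*$ is injective on $H^2$. If $a\in H^2(\Gamma;M)$, then $c_*(c^*a\cap[Y])=a\cap c_*[Y]=0$. Poincar\'e duality gives $c^*a=0$, so $a=0$. Thus $\Gamma$ has cohomological dimension at most one, and such a finitely generated group is free \cite{St}.
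\end{proof}

\begin{lem}\label{lem:finite}
If $\Gamma=\pi_1(Y)$ is finite, then $|\Gamma|$ divides the degree of every map $e:P_\Sigma\to Y$ oriented over $\Z$, where $\Sigma$ is a compact connected surface.
\end{lem}

\begin{proof}
The manifold $Y$ is orientable and its universal cover is a homotopy sphere. By the exact sequence $\pi_3(Y)\to H_3(Y)\to H_3(\Gamma)\to0$, the class $c_*[Y]$ has order $|\Gamma|$. So we must show that $(c\circ e)_*[P_\Sigma]=0$. If $\partial\Sigma\neq\emptyset$, this is Lemma \ref{lem:trivial}. Otherwise $c\circ e$ factors up to homotopy through a product map $S^1\times\Sigma\to S^1\times BZ$, where $Z\subset\Gamma$ is the centralizer of the circle. The cover $Y_Z$ with group $Z$ has $H_2(Y_Z)\cong H^1(Y_Z)=0$, and this group surjects onto $H_2(Z)$. Hence $[\Sigma]$ maps to zero in $BZ$.
\end{proof}

\subsection{Classifying exact Lagrangians in dimension three}

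\begin{thm}\label{thm:class}
Let $n=3$. Then either $Q$ is of type (ii) or (iii), or $Q\cong S^1\times B$ and $\alpha=\pm g$ for some $g$ of infinite order. The second case does not occur if $X^o=\C^2$, and it forces $Q\cong T^3$ if $X^o=(\C^*)^2$.
\end{thm}

\begin{proof}
We work over $\Z$. By (T1) we may assume that $\pi$ is not free. Lemmas \ref{lem:free} and \ref{lem:trivial} then give $\alpha\neq\pm1$. As $\alpha$ is a unit, its support contains an element other than $1$. By Lemma \ref{lem:unit} this element has finite conjugacy class and lies in the orientation-preserving subgroup $\pi^+$.

In a non-trivial free product, the centralizer of a non-trivial element is cyclic or conjugate into a factor. It therefore has infinite index, unless the group is $\Z/2*\Z/2$. Applying (T1) to the cover with group $\pi^+$, we conclude that $\pi$ is finite, or $\pi$ is virtually $\Z$, or $Q$ is aspherical.

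By Theorem \ref{thm:dom} and Lemma \ref{lem:finite}, $Q$ has no oriented map of degree one to a 3-manifold with finite non-trivial fundamental group. This rules out finite $\pi$, and it rules out $\R P^3\#\R P^3$. By (T2), the virtually cyclic case leaves only $S^1\times\R P^2$. Here $\alpha\neq\pm1$ is a unit of $\Z[\pi^+]=\Z[t^{\pm1}]$, so it has the stated form. In the aspherical case we use Lemma \ref{lem:g}, Theorem \ref{thm:C} and (T3).

Finally, let $X^o$ be $\C^2$ or $(\C^*)^2$. Proposition \ref{prop:base} excludes $S^1\times\R P^2$, since $1+g$ is not nilpotent and $\Z\times\Z/2$ does not surject onto $\Z^2$. The aspherical case is covered by Theorem \ref{thm:C}.
\end{proof}

\section{Examples}\label{sec:examples}

It remains to prove the existence statements in Theorems \ref{thm:A} and \ref{thm:B}. We use repeatedly that if an antiholomorphic involution preserves $\phi$, then it reverses $\theta$, so each compact component of its fixed locus is an exact Lagrangian.

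\subsection{Products}
By the Nash--Tognoli theorem \cite[Theorem 14.1.10]{BCR}, a closed connected manifold $B$ is diffeomorphic to a nonsingular real algebraic set. From its complexification remove the zero set of $\sum g_i^2$, where the real polynomials $g_i$ define the singular locus. What remains is a smooth affine variety $X^o$ with real locus $B$. The conic bundle $uv=1$ over $X^o$ then contains $S^1\times B$ as the fixed locus of $(u,v,x)\mapsto(\bar v,\bar u,\bar x)$. This realizes type (i).

\subsection{Connected sums}

\begin{prop}\label{prop:spiral}
Let $K\cong S^1\times S^2$ be an exact Lagrangian in an exact symplectic 6-manifold, and let $L$ and $S$ be disjoint Lagrangian 3-spheres. Suppose that $L$ meets $K$ cleanly in $\{pt\}\times S^2$, and that $S$ meets $K$ transversely in one point. Then every neighborhood of $K\cup L\cup S$ contains exact Lagrangians of all the types (ii) and (iii).
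\end{prop}

\begin{proof}
Let $R$ be a rotation of $S^2$ of infinite order, and let $\xi_0$ be a point off its axis. The points $\xi_j=R^j\xi_0$ are distinct. Since $R$ is isotopic to the identity, we can write
\[
K=(\R\times S^2)\big/\big((t,\xi)\sim(t+1,R\xi)\big),
\]
with $L\cap K$ the image of $\{t=0\}$ and $S\cap K$ the image of $(\tfrac12,\xi_0)$. Let $\sigma,\eta$ be the cotangent coordinates dual to $t,\xi$. By Weinstein's theorem and the normal form for clean intersections \cite{Poz}, $K$ has a neighborhood
\[
U=\{|\sigma|<\delta,\ |\eta|<\delta\}\subset T^*K
\]
in which $L$ is the conormal bundle $\{t=0,\ \eta=0\}$ and $S$ is a cotangent fiber. As $K$ is exact, after shrinking $U$ and adding an exact form we may assume that $\theta=\sigma\,dt+\eta\,d\xi$ on $U$.

\emph{Step 1: winding $L$.} Fix $d\geq1$. For $0\leq j<d$, choose functions $\psi_j$ on $S^2$ with disjoint supports and with $\psi_j=1$ near $\xi_j$. Choose a compactly supported $\beta:(-\delta,\delta)\to[0,1]$ equal to $1$ on $[-\delta/2,\delta/2]$. There is a $c_*>0$ such that, whenever all $|c_j|\leq c_*$, the function $\psi=\sum c_j\psi_j$ satisfies $|\beta'\psi|<\tfrac14$ and $|d\psi|<\delta/2$. Next choose $0<\epsilon<\min(\delta/2,\,c_*/2d)$. Let $\ell(\sigma)$ be a smooth function equal to $0$ for $\sigma\leq-\epsilon$ and to $d$ for $\sigma\geq\epsilon$, with $\ell'>0$ in between.

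Map $(-\delta,\delta)\times S^2$, with coordinates $(\sigma,\xi)$, into $U$ by
\begin{equation}\label{eq:spiral}
t=\ell(\sigma)-\beta'(\sigma)\psi(\xi),\qquad\eta=\beta(\sigma)\,d\psi(\xi).
\end{equation}
This immersion is Lagrangian, because $\theta$ pulls back to the differential of
\[
\Lambda=\sigma t-\int_{-\delta}^{\sigma}\ell(\sigma')\,d\sigma'+\beta(\sigma)\psi(\xi).
\]
It is injective, since two points with the same $\sigma$ have values of $t$ differing by less than one. Near $\sigma=\pm\delta$ its image lies in $L$. Replacing $L\cap U$ by this image gives an embedded Lagrangian $L_c$. It is obtained from $L$ by cutting along a 2-sphere and regluing by a rotation, so it is a 3-sphere.

\emph{Step 2: the intersections with $S$.} These occur where $(t,\xi)=(j+\tfrac12,\xi_j)$ for some integer $j$. For $|\sigma|\geq\delta/2$, the coordinate $t$ is within $\tfrac14$ of an integer. So $L_c\cap S$ consists of $d$ points $p_0,\dots,p_{d-1}$, where $p_j$ has $\xi=\xi_j$ and $\sigma=\sigma_j$ with $\ell(\sigma_j)=j+\tfrac12$. They are transverse because $\ell'(\sigma_j)>0$. We have
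\[
\Lambda(p_j)=a_j+c_j,\qquad a_j=\int_{-\epsilon}^{\sigma_j}\sigma\,\ell'(\sigma)\,d\sigma,\qquad |a_j|\leq d\epsilon<c_*/2 .
\]
Near $(\sigma_j,\xi_j)$, both $\beta$ and $\psi$ are constant. Hence $p_j$ has a neighborhood, independent of $c=(c_j)$, in which $L_c$ does not depend on $c$.

\emph{Step 3: surgery.} In these neighborhoods, perform Lagrangian surgery \cite{Pol}. In a Darboux chart where the two sheets are $\R^3$ and $i\R^3$, the neck is $\{\gamma(r)\xi\mid\xi\in S^2\}$, where $\gamma$ rounds the corner between $\R_{>0}$ and one of the rays $\pm i\R_{>0}$. The two choices attach the neck by maps differing by the antipodal map of $S^2$, which reverses orientation. So, having oriented $L_c$ and $S$, we may choose at each $p_j$ whether the neck respects these orientations. The resulting Lagrangian $Q_c$ is $\#_{d-1}S^1\times S^2$ if all necks do. It is $\#_{d-1}S^1\tw S^2$ if $d\geq2$ and exactly one does not.

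Let $\kappa_j$ be the integral of $\theta$ along an arc crossing the $j$th neck from $L_c$ to $S$, minus its integral along the broken arc through $p_j$ with the same ends. This number is independent of $c$, and $|\kappa_j|<c_*/2$ if the necks are small. The group $H_1(Q_c)$ is generated by loops running from the $0$th neck to the $j$th in $L_c\cap U$ and returning in $S\cap U$. Since $\theta$ vanishes on $S\cap U$, its period on such a loop is
\[
(a_j+c_j+\kappa_j)-(a_0+c_0+\kappa_0).
\]
The choice $c_j=-a_j-\kappa_j$ is allowed, and it makes $Q_c$ exact.
\end{proof}

\subsection{An explicit conic bundle}

\begin{prop}\label{prop:explicit}
The two conic bundles in Theorem \ref{thm:B} contain exact Lagrangians of all the types (ii) and (iii). The second also contains an exact Lagrangian $T^3$.
\end{prop}

\begin{proof}
Put $p(y)=y^3-3y$ and $G(s,y)=4-y^2-(s-p(y))^2$, so that $f_0=G(x^2,y)$. At $y=-2,-\sqrt3,-1,0,1,\sqrt3,2$, the sextic $G(0,y)$ takes the values $-4,1,-1,4,-1,1,-4$. It therefore has six simple roots $y_1<\dots<y_6$, one in each of the intervening intervals. The curve $G=0$ is isomorphic to a smooth conic, and we have just seen that it is transverse to $s=0$. Hence $0$ is a regular value of $f_0$.

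The real region $G\geq0$ is the closed disc
\[
|y|\leq2,\quad s_-(y)\leq s\leq s_+(y),\qquad\text{where } s_\pm=p\pm\sqrt{4-y^2}.
\]
The signs of $p$ show that $s_+$ changes sign exactly at $y_1,y_4,y_5$, and $s_-$ exactly at $y_2,y_3,y_6$. Both are negative at $y=-2$. Define
\begin{align*}
B_K&=\{(x,y)\in\R\times\R\mid y_1\leq y\leq y_4,\ s_-\leq x^2\leq s_+\},\\
B_L&=\{(x,y)\in i\R\times\R\mid -2\leq y\leq y_2,\ s_-\leq x^2\leq s_+\},\\
B_S&=\{(x,y)\in i\R\times\R\mid y_4\leq y\leq y_5,\ s_+\leq x^2\}.
\end{align*}
In their respective planes, $B_K$ and $B_L$ are components of $\{f_0\geq0\}$, and $B_S$ is a component of $\{f_0\leq0\}$. The set $B_K$ is an annulus, whose hole lies over $y_2<y<y_3$. The set $B_L$ is a disc: it is the double of the half disc cut off from $\{G\geq0\}$ by the arc $I=\{0\}\times[y_1,y_2]$. The set $B_S$ is also a disc. The arc $I$ joins the two boundary circles of $B_K$, and
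\[
B_K\cap B_L=I,\qquad B_K\cap B_S=\{(0,y_4)\},\qquad B_L\cap B_S=\emptyset .
\]

On $X=\{uv=f_0\}$ take $\phi=|u|^2+|v|^2+|x|^2+|y|^2$. It is preserved by the three commuting antiholomorphic involutions which send $(u,v,x,y)$ to
\[
(\bar v,\bar u,\bar x,\bar y),\qquad(\bar v,\bar u,-\bar x,\bar y),\qquad(-\bar v,-\bar u,-\bar x,\bar y).
\]
Let $K,L,S$ be the components of their fixed loci lying over $B_K,B_L,B_S$ respectively. Over each region $B$, the component is $\{|u|^2=|f_0|\}\cong\partial(D\times B)$. Thus $K\cong S^1\times S^2$, while $L$ and $S$ are disjoint 3-spheres. Fixed loci of commuting involutions meet cleanly. Here $K\cap L$ is the sphere $\{pt\}\times S^2$ lying over $I$, and $K\cap S$ is the single point $(0,0,0,y_4)$. So Proposition \ref{prop:spiral} applies.

The second conic bundle is $X'=X\setminus\{(x+3)(y+3)=0\}$. On $K\cup L\cup S$ we have $|x|,|y|\leq2$. Let $\chi$ be smooth, convex, non-decreasing and unbounded, and zero on $[0,2]$. Then $\phi+\chi(|(x+3)(y+3)|^{-2})$ is exhausting and strictly plurisubharmonic on $X'$, and it agrees with $\phi$ near $K\cup L\cup S$. So Proposition \ref{prop:spiral} applies to $X'$ as well.

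Finally, $f_0(-3,-3)\neq0$, and for $t\neq0$ the variety $X'$ is isomorphic to
\[
\{uv=f_0(tx_1-3,tx_2-3)/f_0(-3,-3)\}\subset\C^2\times(\C^*)^2 .
\]
At $t=0$ this is $\{uv=1\}$. It contains the torus $|u|=|x_1|=|x_2|=1$, which is exact Lagrangian for $|u|^2+|v|^2+\sum_i(|x_i|^2+|x_i|^{-2})$. Lemma \ref{lem:moser} now gives an exact Lagrangian $T^3$ in $X'$.
\end{proof}

Together with Theorem \ref{thm:class}, this completes the proofs of Theorems \ref{thm:A} and \ref{thm:B}.

\end{document}
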